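\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{qtn}{Question}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ce}{\mathfrak c}
\newcommand{\m}{\mathfrak m}
\newcommand{\el}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\es}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
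\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Dixmier's theorem for symmetric pairs]{Dixmier's theorem and the centraliser of invariants for symmetric pairs and Takiff algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a $\mathbb Z_2$-graded semisimple Lie algebra. We prove that the adjoint vector fields generate all vector fields on $\g_1$ annihilating $\bbk[\g_1]^{G_0}$ if and only if the restricted root system is reduced and $\bbk[\g]^G\to\bbk[\g_1]^{G_0}$ is onto. The same condition is necessary for the centraliser of $\bbk[\g_1]^{G_0}$ in the algebra of differential operators to be generated by polynomials and adjoint vector fields. It is also sufficient, except possibly for three classical series and one exceptional pair. Finally, we show that the centraliser is so generated for every Takiff algebra of a semisimple Lie algebra.
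\end{abstract}
\maketitle

\section*{Introduction}

The ground field $\bbk$ is algebraically closed and $\operatorname{char}\bbk=0$. Let $V$ be a module over a connected algebraic group $G$ with Lie algebra $\g$. Each $x\in\g$ defines the \emph{adjoint vector field} $\varsigma(x)\colon v\mapsto x{\cdot}v$. Borrowing a term from \cite{R}, we say that $V$ has the \emph{Dixmier property} if every polynomial vector field annihilating $\bbk[V]^G$ lies in $\bbk[V]\varsigma(\g)$. Let $\cC$ be the centraliser of $\bbk[V]^G$ in the algebra $\cD(V)$ of differential operators, and let $\cA\subset\cC$ be the subalgebra generated by $\bbk[V]$ and $\varsigma(\g)$.

For the adjoint representation of a semisimple group, the Dixmier property was proved in \cite{D}, and the equality $\cA=\cC$ by Levasseur and Stafford \cite{LS}. Panyushev \cite{P1} gave a sufficient condition for $\cA=\cC$, which requires the module of polynomial maps $v\mapsto F(v)\in\g_v$ to be free. He applied it to the isotropy representations $(G_0:\g_1)$ of the $\mathcal N$-regular symmetric pairs, that is, those with commutative generic stabiliser. One such series, $(\fsl_{2n+1},\fsl_n\oplus\fsl_{n+1}\oplus\bbk)$, remained undecided \cite[Remark~5.5]{P1}.

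For arbitrary symmetric pairs, Levasseur and Ushirobira \cite{LU} studied the \emph{linear} vector fields annihilating the invariants. They showed that all of these are adjoint unless the pair has a factor of rank one other than $(\fso_{q+1},\fso_q)$.

We consider all symmetric pairs $(\g,\g_0)$ with $\g$ semisimple. Let $\Sigma$ be the restricted root system. The relevant condition is
\begin{equation}\tag{$\star$}
\Sigma \text{ is reduced, and the restriction } \bbk[\g]^G\to\bbk[\g_1]^{G_0}\text{ is onto.}
\end{equation}
By a theorem of Helgason, $(\star)$ means that $\Sigma$ is reduced and that no factor has type EIV, EVII or EIX.

\begin{thm}\label{A}
The $G_0$-module $\g_1$ has the Dixmier property if and only if $(\star)$ holds.
\end{thm}

We call the following pairs \emph{quaternionic}:
\[
(\fsl_{2n},\fsp_{2n}),\ n\ge3;\qquad (\fsp_{4n},\fsp_{2n}\oplus\fsp_{2n}),\ n\ge2;\qquad (\fso_{4n},\fgl_{2n}),\ n\ge3;\qquad (E_7,\fso_{12}\oplus\fsl_2).
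\]

\begin{thm}\label{B}
If $\cA=\cC$ for $(G_0:\g_1)$, then $(\star)$ holds. Conversely, if $(\star)$ holds and the pair has no quaternionic factor, then $\cA=\cC$.
\end{thm}

In particular, $\cA\ne\cC$ for the series left open in \cite{P1}, whereas $\cA=\cC$ for all pairs $(\fso_{p+q},\fso_p\oplus\fso_q)$, whose generic stabiliser can be arbitrarily large. For the quaternionic pairs we settle the question for vector fields, but not for operators of higher order.

The determinantal condition $(\mathcal F_2)$ of \cite{P1}, recalled in Section~\ref{s:diff}, was checked in \cite[Example~5.7]{P1} for $\es\ltimes\es$ with $\es=\fsl_2,\fsl_3,\fsp_4,G_2$. The case of an arbitrary simple $\es$ was left open there. We prove more.

\begin{thm}\label{C}
Let $\es$ be semisimple and $\q=\es\otimes\bbk[t]/(t^{n+1})$, $n\ge0$. Then $(\mathcal F_2)$ holds and $\cA=\cC$ for the adjoint (equivalently, coadjoint) representation of $\q$.
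\end{thm}

The Dixmier property for these algebras was already known, see \cite{R}. There is also a curved analogue of our problem, concerning the Poisson centraliser of the invariants on $T^*(G/G_0)$. It is studied by Jentsch \cite{J}, who finds additional generators in types EIV, EVII and EIX, among others. We do not use his results.

Section~\ref{s:pre} fixes notation and recalls facts on symmetric pairs. In Section~\ref{s:quat} we prove the Dixmier property for the quaternionic pairs, using a free resolution built from the Hessian of one $G$-invariant. Section~\ref{s:obs} gives the necessity of $(\star)$. Section~\ref{s:diff} contains a criterion for $\cA=\cC$ that needs neither freeness nor polynomiality of $\bbk[V]^G$. It is applied in Section~\ref{s:app}, where the three theorems are proved. Section~\ref{s:open} states what remains open.

\smallskip\noindent
\underline{\sl Notation.} We write $\g_v$ for the stabiliser of $v$, and $V_{reg}$ for the open set where $\dim\g_v$ is minimal. The algebra $\cD(V)$ is filtered by order. Semisimple Lie algebras are identified with their duals via the Killing form, and $\nabla f$ is the gradient of $f$. Results published over $\mathbb C$ are used over $\bbk$ by the Lefschetz principle.

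\section{Preliminaries}\label{s:pre}

\subsection{}
Put $\cO=\bbk[V]$ and define $\hat\phi\colon\cO\otimes\g\to\cO\otimes V$ by $\hat\phi(F)(v)=F(v){\cdot}v$. Let $Q(V)$ be its cokernel. The fibre of $Q(V)$ at $v$ is $V/\g{\cdot}v$, so $Q(V)$ is locally free on $V_{reg}$. We always assume that
\begin{equation}\label{trdeg}
\operatorname{trdeg}\bbk[V]^G=\dim V-\max_v\dim G{\cdot}v .
\end{equation}
Then the differentials of invariants span $(\g{\cdot}v)^\perp$ for generic $v$. Hence a vector field annihilates $\bbk[V]^G$ if and only if its class in $Q(V)$ is torsion. Thus \emph{the Dixmier property means that $Q(V)$ is torsion-free}.

The next lemma combines the acyclicity lemma with the Auslander--Buchsbaum formula \cite[\S\S1.3, 1.4]{BH}.

\begin{lm}\label{acyc}
Let $0\to C_4\to\dots\to C_0$ be a complex of free $\cO$-modules of finite rank that is exact off a closed subset of codimension $\ge4$. Then it is exact, and the associated primes of the cokernel of $C_1\to C_0$ have height $\le4$.
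\end{lm}

\subsection{}\label{ss:sym}
Let $\g=\g_0\oplus\g_1$ be the grading defined by an involution $\theta$, and let $G_0$ be the connected subgroup with Lie algebra $\g_0$. Fix a Cartan subspace $\ce\subset\g_1$. Put $l=\dim\ce$, let $\m$ be the centraliser of $\ce$ in $\g_0$, and let $m_\alpha$ be the dimension of the root space $\g^\alpha$, $\alpha\in\Sigma$. We use the following facts \cite{KR,TY}.

\begin{itemize}
\item[(a)] The algebra $\bbk[\g_1]^{G_0}$ is freely generated by homogeneous $f_1,\dots,f_l$, whose differentials are independent on $(\g_1)_{reg}$. Condition \eqref{trdeg} holds. If $\Sigma$ is reduced, then $\sum(\deg f_i-1)=|\Sigma^+|$. For $v\in\g_1$ one has $\dim G{\cdot}v=2\dim G_0{\cdot}v$.

\item[(b)] The space $\g_1$ is a finite union of Jordan classes. Let $v=s+e$ be a Jordan decomposition with $s\in\ce$. Put $\el=\g_s$ and $\el'=[\el,\el]$. Let $\rho$ be the rank of the pair $(\el',\el'_0)$, and let $\delta$ be the codimension of the orbit of $e$ in the null-cone of $\el'_1$. Then $\dim\g_{0,v}=\dim\m+\delta$, and the class of $v$ has codimension $\rho+\delta$. In particular, $\codim(\g_1\setminus(\g_1)_{reg})\ge2$. The pairs $(\el',\el_0')$ are given by the subdiagrams of the Satake diagram that contain all black nodes and are stable under the arrows.

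\item[(c)] In type AII, that is, for $(\fsl_{2k},\fsp_{2k})$, the space $\g_1$ consists of the traceless self-adjoint operators on a symplectic space. Their Jordan blocks come in equal pairs, and the regular ones are those whose eigenspaces are all two-dimensional. The largest non-regular nilpotent orbit has type $(k{-}1,k{-}1,1,1)$ and codimension $4$ in the null-cone.
\end{itemize}

We also need Helgason's theorem \cite{H}. For an indecomposable pair, each of the maps
\[
\bbk[\g]^G\to\bbk[\g_1]^{G_0},\qquad Z(U(\g))\to\cD(G/G_0)^G
\]
is onto if and only if the type is not EIII, EIV, EVII or EIX. In type EIII, $\Sigma$ is not reduced.

\begin{lm}\label{loc}
In the notation of {\rm(b)}, $Q(\g_1)$ has non-zero torsion at $s+e$ if and only if $Q(\el_1')$ has non-zero torsion at $e$. Likewise, the torsion submodule has non-zero image in the fibre of $Q(\g_1)$ at $s+e$ if and only if this holds for $Q(\el_1')$ at $e$.
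\end{lm}
\begin{proof}
Let $U$ be the open set of $u\in\el_1$ such that $\ad u$ is invertible on $\el^\perp$. It contains $s+e$, and the action map $G_0\times U\to\g_1$ is smooth. By equivariance and the invertibility on $\el^\perp$, the pull-backs of $Q(\g_1)$ and $Q(\el_1)$ to $G_0\times U$ are isomorphic. Further, $Q(\el_1)$ is the direct sum of a free module and the pull-back of $Q(\el_1')$. It remains to note that torsion submodules commute with pull-back along smooth morphisms of irreducible varieties.
\end{proof}

\section{Adjoint vector fields and quaternionic pairs}\label{s:quat}

We first treat the following three types together. The last series will be deduced from the first row.
\[
\begin{array}{l|l|c|c|c}
(\g,\g_0)&\h&r&N&d\\ \hline
(\fsl_{2n},\fsp_{2n}),\ n\ge2&\fsp_{2n}&n&n(n-1)/2&n+1\\
(\fso_{4n},\fgl_{2n}),\ n\ge3&\fsl_{2n}&n&n(n-1)&2n\\
(E_7,\fso_{12}\oplus\fsl_2)&\fso_{12}&3&12&10
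\end{array}
\]
Here $\h$ is an ideal of $\g_0$, with connected group $H$, and $\m\simeq(\fsl_2)^r$ lies in $\h$. The system $\Sigma$ has type $A_{n-1}$, $C_n$, $F_4$, respectively. It has $N$ positive roots of multiplicity $4$. The other roots, if any, are the long ones and have multiplicity $1$. In every row,
\begin{equation}\label{num}
r(d-2)=2N .
\end{equation}

The normaliser of $\ce$ in $G_0$ permutes the simple ideals of $\m$ transitively. Indeed, a white node of the Satake diagram joined to two black nodes gives a subpair $(\fso_6,\fso_5)$, whose reflection interchanges the two ideals of $\fso_4$. Such nodes link all the black nodes.

Let $\Omega=\{v\in\g_1\mid\dim\h_v=3r\}$ be the set of $H$-regular points. It contains the set $(\g_1)_{reg}$ of $G_0$-regular points, on which $\h_v=\g_{0,v}$.

\begin{lm}\label{five}
$\codim(\g_1\setminus\Omega)\ge5$.
\end{lm}
\begin{proof}
Take $v=s+e$ as in \ref{ss:sym}(b) with $\rho+\delta\le4$. We must show that $v\in\Omega$. This is clear if $\delta=0$, so assume $\delta\ge1$. Then $1\le\rho\le3$ and $\delta\le3$. By \ref{ss:sym}(c), $e$ is regular in every factor of $\el'$ of type AII.

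Inspection of the Satake diagrams shows that at most one other factor $(\fa,\fa_0)$ has a non-zero odd part. Since $\delta\ge1$, it is present; in particular, $\h\ne\g_0$. Writing $\fa_0=\fa'\oplus\fa''$, the possibilities are:
\[
\begin{array}{l|c|c}
\fa&\fa'&\fa''\\ \hline
\fsl_p,\ p=2,3&0&\fso_p\\
\fso_{2p+4},\ p=2,3&\fso_{p+4}&\fso_p\\
\fso_{12}&\fsl_6&\bbk
\end{array}
\]
As $\m$ is semisimple, the centre of $\el$ lies in $\ce$. Thus $\el_0=\fa'\oplus\fa''\oplus\mathfrak b$, where $\mathfrak b$ is the even part of the remaining factors.

We claim that $\h\cap\el_0=\fa'\oplus\mathfrak b$. The ideal $\h\cap\el_0$ contains $\m$. Hence it contains $\fa'\oplus\mathfrak b$, all of whose simple ideals meet $\m$. So if the claim fails, then $\el_0\subset\h$. Put $\mathfrak k_\alpha=\g_0\cap(\g^\alpha+\g^{-\alpha})$. For $m_\alpha=4$ we have $\mathfrak k_\alpha=[\m,\mathfrak k_\alpha]\subset\h$. The roots of multiplicity $1$ are all conjugate, and $\el_0$ contains $\mathfrak k_\alpha$ for one of them. So $\el_0\subset\h$ would give $\h=\g_0$, a contradiction.

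It now suffices to show that $\dim\fa'_{e'}=\dim(\m\cap\fa)$, where $e'$ is the component of $e$ in $\fa$. This is trivial in the first row.

In the second row, $\fa_1$ is the space of $(p+4)\times p$ matrices. The orbit of $e'$ has codimension $\le4$ in it, while the matrices of rank $<p$ have codimension $5$. So $e'$ has rank $p$, and its stabiliser in $\fso_{p+4}$ has dimension $6=\dim(\m\cap\fa)$.

In the third row, $\rho=3$ and $\delta=1$. The Jordan type of $e'$ on $\bbk^{12}=W\oplus W^*$ is a doubled partition of $6$, and $\delta=1$ forces it to be $(5,5,1,1)$. The fixed vectors of a normal $\fsl_2$-triple through $e'$ form a non-degenerate plane, spanned by a line in $W$ and a line in $W^*$. The orthogonal Lie algebra of this plane centralises $e'$ and lies in $\fgl_6$ but not in $\fsl_6$. Hence $\dim\fa'_{e'}=(9+\delta)-1=9=\dim(\m\cap\fa)$.
\end{proof}

The degrees of the basic invariants of $\g$ and of $\g_1$ are, respectively,
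\[
\begin{array}{lll}
2,3,\dots,2n&\text{and}&2,3,\dots,n;\\
2,4,\dots,4n-2,\,2n&\text{and}&2,4,\dots,2n;\\
2,6,8,10,12,14,18&\text{and}&2,6,8,12.
\end{array}
\]
In each case, $d$ occurs more often in the first list than in the second. Since restriction is onto, some basic invariant $F\in\bbk[\g]^G$ of degree $d$ vanishes on $\g_1$. For $v\in\g_1$, define a symmetric operator $B(v)$ on $\g_0$ by
\[
\langle B(v)x,y\rangle=(d^2F)_v(x,y),\qquad x,y\in\g_0 .
\]
This is a bi-homogeneous component of $F$, of the kind used in \cite{P2}. The map $B$ is $G_0$-equivariant and homogeneous of degree $d-2$.

\begin{lm}\label{hess}
For $v\in\Omega$ we have $\Ima B(v)=\h_v$.
\end{lm}
\begin{proof}
For generic $v\in\ce$, the gradient $\nabla F(v)$ lies in the centre $\ce$ of $\g_v$ and is orthogonal to $\ce$. Thus $\nabla F$ vanishes on $\g_1$. Differentiating $[\nabla F(z),z]=0$ at $z=v\in\g_1$ in a direction $x\in\g_0$ gives $[B(v)x,v]=0$. So $\Ima B(v)\subset\g_{0,v}$. This space lies in $\h$ for generic $v$, whence $\Ima B(v)\subset\h_v$ for all $v$.

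Next we show that $B$ has generic rank $3r$. Take a Cartan subalgebra $\te=\ce\oplus\te_\m$ of $\g$, with coordinates $y_1,\dots,y_r$ on $\te_\m$ given by the roots of $\m$. The stabiliser of a generic $v\in\ce$ in the Weyl group $W_\g$ is $\{\pm1\}^r$. Hence $\te/\{\pm1\}^r\to\te/W_\g$ is \'etale at the image of $v$. Now $F$ is a coordinate on $\te/W_\g$ and vanishes on $\ce$. So some derivative $\partial F/\partial(y_a^2)$ is non-zero at $v$, and $B(v)\ne0$. The image of $B(v)$ is an ideal of $\m$. Therefore one simple ideal of $\m$ lies in the image for generic $v\in\ce$, and by transitivity all of them do.

The spaces $\h_v$ form a vector bundle on $\Omega$. Its determinant is trivial, because $\operatorname{Pic}\Omega=0$. Thus there is a polynomial map $\omega\colon\g_1\to\bigwedge^{3r}\h$ such that $\omega(v)$ spans $\bigwedge^{3r}\h_v$ for every $v\in\Omega$. It is unique up to a scalar, hence homogeneous.

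To find its degree, use the exact sequence
\[
0\to\g_{0,v}\to\g_0\xrightarrow{\ad v}\g_1\xrightarrow{(df_i)}\bbk^l\to0,\qquad v\in(\g_1)_{reg}.
\]
The rank of $\ad v$ here is $M=\sum_{\alpha>0}m_\alpha$. The tensor $\bigwedge^M\ad v$ is the product of the Hodge duals of $\omega$ and $df_1\wedge\dots\wedge df_l$, up to an invertible function on $(\g_1)_{reg}$. Such a function is constant. Hence $\deg\omega=M-|\Sigma^+|=3N$.

Since $B(v)$ is symmetric with image in $\h_v$, we have
\[
\textstyle\bigwedge^{3r}B=c\cdot\omega\otimes\omega
\]
for a non-zero regular function $c$ on $\Omega$. So $c$ is a polynomial, of degree $3r(d-2)-6N$. This is $0$ by \eqref{num}. Therefore $B(v)$ has rank $3r$ everywhere on $\Omega$.
\end{proof}

From now on we regard $B(v)$ as an operator on $\h$. In all three cases, $\bbk[\g_1]^H$ is a polynomial algebra. For $\h=\g_0$ this is \ref{ss:sym}(a). For $SL_{2n}$ on $\bigwedge^2\oplus\bigwedge^{2*}$, and for $Spin_{12}$ on two copies of a half-spin module, it is part of Schwarz's classification \cite{S}.

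Let $p_1,\dots,p_k$ be free generators of $\bbk[\g_1]^H$. As $H$ is semisimple, $k$ is the codimension of a generic $H$-orbit, and the gradients of the $p_i$ are independent on $\Omega$ \cite[Korollar~1]{Kn}. Let $\hat\phi_H$ be the map $\hat\phi$ for $H$, and let $\hat\phi_H^*$ be its transpose.

\begin{prop}\label{res}
The complex of modules over $\cO=\bbk[\g_1]$
\begin{equation}\label{cx}
0\to\cO^k\xrightarrow{(\nabla p_i)}\cO\otimes\g_1\xrightarrow{\hat\phi_H^*}\cO\otimes\h\xrightarrow{\ B\ }\cO\otimes\h\xrightarrow{\hat\phi_H}\cO\otimes\g_1
\end{equation}
is exact, and so is its fibre at each point of $\Omega$. The $G_0$-module $\g_1$ has the Dixmier property.
\end{prop}
\begin{proof}
Let $v\in\Omega$. The $\nabla p_i(v)$ form a basis of $(\h{\cdot}v)^\perp=\Ker\hat\phi_H^*(v)$. By Lemma~\ref{hess} and the symmetry of $B$, we have $\Ker B(v)=\h_v^\perp=\Ima\hat\phi_H^*(v)$ and $\Ima B(v)=\Ker\hat\phi_H(v)$. So \eqref{cx} is a complex, with exact fibres on $\Omega$.

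By Lemmas~\ref{acyc} and~\ref{five}, it resolves $Q_H=\operatorname{Coker}\hat\phi_H$, and the associated primes of $Q_H$ have height $\le4$. But $Q_H$ is locally free at all such primes, again by Lemma~\ref{five}. Hence $Q_H$ is torsion-free.

Since the generic stabiliser lies in $\h$, there is an exact sequence
\[
0\to\cO\otimes(\g_0/\h)\to Q_H\to Q(\g_1)\to0 .
\]
By the depth lemma, $Q(\g_1)$ has positive depth at each prime of height $\ge2$. At primes of height $1$ it is free, by \ref{ss:sym}(b). So it is torsion-free.
\end{proof}

In type AII, \eqref{cx} is a relative of the J\'ozefiak--Pragacz complex for submaximal Pfaffians \cite{JP}.

\begin{prop}\label{CII}
The isotropy representation of $(\fsp_{4n},\fsp_{2n}\oplus\fsp_{2n})$ has the Dixmier property.
\end{prop}
\begin{proof}
The representation is $V=\Hom(W_1,W_2)$, where $W_1,W_2$ are symplectic spaces of dimension $2n$. Embed $V$ in the odd part $\tilde V$ of the pair $(\fsl(W_1\oplus W_2),\fsp(W_1\oplus W_2))$ by
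\[
v\mapsto\hat v=\begin{pmatrix}0&v^*\\ v&0\end{pmatrix}.
\]
The operator $\ad\hat v$ interchanges block-diagonal and block-antidiagonal matrices. Hence $Q(V)$ is a direct summand of the restriction of $Q(\tilde V)$ to $V$.

By \ref{ss:sym}(c), $\hat v$ fails to be regular in $\tilde V$ exactly when it has an eigenspace of dimension $\ge4$. For the eigenvalue $0$, this means $\dim\Ker v\ge2$, which defines an irreducible subvariety $Z\subset V$ of codimension $4$. For a non-zero eigenvalue, note that the element of $\fsp_{4n}$ defined by $v$ is conjugate to $\sqrt{-1}\,\hat v$. The centraliser of its semisimple part then has a factor of type AII in which the nilpotent part is not regular. By \ref{ss:sym}(b),(c), such $v$ form a subset of codimension $\ge5$.

Thus Lemma~\ref{acyc} applies to the restriction to $V$ of the complex \eqref{cx} for $\tilde V$. It shows that the only possible non-zero associated prime of $Q(V)$ is the ideal of $Z$.

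Now $Z$ contains a semisimple element $s$ for which the only factor of $[\g_s,\g_s]$ with non-zero odd part is $(\fsp_4,\fsp_2\oplus\fsp_2)=(\fso_5,\fso_4)$. For this pair, the Koszul complex identifies $Q(\bbk^4)$ with the maximal ideal of the origin, which is torsion-free. By Lemma~\ref{loc}, $Q(V)$ has no torsion at $s$. So the ideal of $Z$ is not an associated prime.
\end{proof}

\section{Two obstructions}\label{s:obs}

\begin{prop}\label{nonred}
If $\Sigma$ is not reduced, then some vector field on $\g_1$ annihilating $\bbk[\g_1]^{G_0}$ does not belong to $\cA$. In particular, the Dixmier property fails and $\cA\ne\cC$.
\end{prop}
\begin{proof}
Let $\alpha,2\alpha\in\Sigma$. Take $s$ generic in $\Ker\alpha\subset\ce$, and put $\el=\g_s$. The pair $(\el',\el'_0)$ has rank one, and $\dim\el_1'=1+m_\alpha+m_{2\alpha}$. Its invariants are the polynomials in a non-degenerate quadratic form, so $\fso(\el_1')$ annihilates them.

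Choose $x\in\g^{2\alpha}$ with $\langle x,\theta x\rangle\ne0$. Then $x$ and $\theta x$ generate a $\theta$-stable copy of $\fsl_2$ that contains the coroot of $2\alpha$. Let $e\ne0$ be a nilpotent element of its odd part; it is conjugate to $x$. The non-zero eigenvalues of the coroot on $\el$ are $\pm1$, with multiplicity $m_\alpha$, and $\pm2$, with multiplicity $m_{2\alpha}$. Hence $\dim[\el,e]=m_\alpha+2m_{2\alpha}$, and
\[
\dim[\el_0,e]=\tfrac12m_\alpha+m_{2\alpha}<m_\alpha+m_{2\alpha}=\dim\bigl(\fso(\el_1'){\cdot}e\bigr).
\]
So the torsion of $Q(\el_1')$ has non-zero image in the fibre at $e$.

By Lemma~\ref{loc}, there is a vector field $\mathfrak X$ on $\g_1$ that annihilates the invariants and satisfies $\mathfrak X(v)\notin[\g_0,v]$ for $v=s+e$. It does not preserve the ideal of $\overline{G_0{\cdot}v}$, whereas every element of $\cA$ does.
\end{proof}

\begin{prop}\label{exc}
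In types {\rm EIV, EVII} and {\rm EIX}, the Dixmier property fails and $\cA\ne\cC$.
\end{prop}
\begin{proof}
In type EIV, $\g_0=F_4$ and $\dim\g_1=26$. Let $f$ be the cubic invariant, and put $\mathfrak X_y(v)=[y,\nabla f(v)]$ for $y\in\g_0$. Gradients of invariants commute, since at a generic point of $\ce$ they lie in $\ce$. So for any invariant $f'$,
\[
\langle\mathfrak X_y,\nabla f'\rangle=\langle y,[\nabla f,\nabla f']\rangle=0 .
\]
The $\mathfrak X_y$ span a copy of $\g_0$ in the space of quadratic vector fields. The quadratic part of $\Ima\hat\phi$ is a quotient of $\g_1\otimes\g_0$. This module does not contain $\g_0$, because $\g_1$ does not occur in
\[
\g_0\otimes\g_0=\mathbf1+\mathbf{52}+\mathbf{324}+\mathbf{1053}+\mathbf{1274}.
\]
So $Q(\g_1)$ has torsion. Being graded, it has torsion at the origin. The Satake diagrams of EVII and EIX contain that of EIV, so Lemma~\ref{loc} gives torsion in these types as well.

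The inequality $\cA\ne\cC$ needs a separate argument, since a vector field outside $\Ima\hat\phi$ might still lie in $\cA$. Assume that $\cA=\cC$. The Fourier automorphism of $\cD(\g_1)$ exchanges coordinates and constant vector fields, and preserves $\varsigma(\g_0)$. Hence the centraliser $\cC'$ of the invariant constant coefficient operators is generated by $\varsigma(\g_0)$ and the constant vector fields.

Let $X=G/G_0$, with base point $o$. In local coordinates $z$ centred at $o$, give the monomial $z^\beta\partial^\gamma$ the weight $|\gamma|-|\beta|$. A non-zero $D\in\cD(X)$ has a largest weight $w(D)$ in its Taylor expansion, and a leading form $\operatorname{in}(D)\in\cD(T_oX)=\cD(\g_1)$. Leading forms are multiplicative.

The vector field on $X$ defined by $x\in\g_0$ has weight $0$ and leading form $\pm\varsigma(x)$. The one defined by $x\in\g_1$ has weight $1$ and leading form $\pm\partial_x$. Every homogeneous invariant constant coefficient operator is the leading form of a $G$-invariant operator on $X$, namely of one having it as symbol at $o$.

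Let $\mathcal U$ be the image of $U(\g)$ in $\cD(X)$, and suppose that $D\ne0$ commutes with $\cD(X)^G$. Then $\operatorname{in}(D)\in\cC'$. By our description of $\cC'$, we have $w(D)\ge0$ and $\operatorname{in}(D)=\operatorname{in}(u)$ for some $u\in\mathcal U$. The operator $D-u$ again commutes with $\cD(X)^G$, and it is zero or has smaller weight. After finitely many steps we obtain $D\in\mathcal U$.

Since $\cD(X)^G$ is commutative, it follows that $\cD(X)^G=\mathcal U^G$. By complete reducibility, $\mathcal U^G$ is the image of $Z(U(\g))$. This contradicts Helgason's theorem.
\end{proof}

\section{Symbols of operators commuting with invariants}\label{s:diff}

In this section, $G$ is any connected group and $V$ satisfies \eqref{trdeg}. Let $\mu\colon V\times V^*\to\g^*$ be the moment map. As in \cite{P1}, put $\varkappa(v,\xi)=(v,\mu(v,\xi))$. For a non-empty open set $V^\circ\subset V_{reg}$, consider the vector bundle
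\[
Y^\circ=\{(v,\eta)\in V^\circ\times\g^*\mid\eta(\g_v)=0\}.
\]
Its closure is $Y=\overline{\Ima\varkappa}$. The following statement isolates the essential point in the arguments of \cite{LS,P1}.

\begin{thm}\label{crit}
Suppose that, for some $V^\circ$, every regular function on $Y^\circ$ is the restriction of a polynomial on $V\times\g^*$. Then $\gr\cA=\gr\cC=\bbk[Y]$, we have $\cA=\cC$, and $V$ has the Dixmier property.
\end{thm}
\begin{proof}
Let $\sigma\in\bbk[V\times V^*]$ be the symbol of an element of $\cC$. It Poisson-commutes with each $f\in\bbk[V]^G$, which means that $\sigma(v,\cdot)$ is constant in the direction $df_v$. By \eqref{trdeg}, $\sigma(v,\cdot)$ is invariant under translation by $(\g{\cdot}v)^\perp$ for generic $v$. These spaces form a subbundle of $V^\circ\times V^*$, so the same holds for all $v\in V^\circ$.

This subbundle is the kernel of the surjection of vector bundles $\varkappa\colon V^\circ\times V^*\to Y^\circ$. Thus $\sigma$ descends to $Y^\circ$, and by hypothesis $\sigma\in\varkappa^*\bbk[V\times\g^*]$. The latter algebra is generated by $\bbk[V]$ and the symbols of $\varsigma(\g)$. Hence
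\[
\gr\cC\subset\varkappa^*\bbk[V\times\g^*]\subset\gr\cA\subset\gr\cC .
\]
Induction on the order gives $\cA=\cC$. The terms of order one give the Dixmier property.
\end{proof}

Let $m=\min_v\dim\g_v$. Given $F_1,\dots,F_m\in\Ker\hat\phi$, put
\[
\cX_i=\{v\in V\mid\dim\operatorname{span}(F_1(v),\dots,F_m(v))\le m-i\}.
\]
Condition $(\mathcal F_2)$ says that $\codim\cX_i\ge i+2$ for $1\le i\le m$.

\begin{cl}\label{F2}
If $\codim(V\setminus V_{reg})\ge2$ and $(\mathcal F_2)$ holds for some $F_1,\dots,F_m\in\Ker\hat\phi$, then the conclusions of Theorem~\ref{crit} hold.
\end{cl}
\begin{proof}
Let $Y_1\subset V\times\g^*$ be the subscheme given by the $m$ equations $\langle F_j(v),\eta\rangle=0$. Over $V\setminus\cX_1$ it is a vector bundle of rank $\dim\g-m$. By $(\mathcal F_2)$, its part over $\cX_1$ has dimension at most $\dim V+\dim\g-m-2$. So $Y_1$ is a complete intersection, hence Cohen--Macaulay. For $V^\circ=V_{reg}\setminus\cX_1$, the bundle $Y^\circ$ is open in $Y_1$, with complement of codimension $\ge2$. Therefore $\bbk[Y^\circ]=\bbk[Y_1]$.
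\end{proof}

Thus two hypotheses of \cite[Theorem~4.2]{P1} can be dropped: that $\bbk[V]^G$ is polynomial, and that the differentials of its generators are independent on $V_{reg}$.

\section{Applications: orthogonal pairs and Takiff algebras}\label{s:app}

\subsection{Orthogonal pairs}
Here we verify the hypothesis of Theorem~\ref{crit} by the Kempf--Lascoux--Weyman method \cite[Chapter~5]{W}.

\begin{thm}\label{orth}
For $(\fso_{p+q},\fso_p\oplus\fso_q)$ with $1\le p<q$, the conclusions of Theorem~\ref{crit} hold. Moreover, $Y$ is normal with rational singularities, and both $\cC$ and $\gr\cC$ are free $\bbk[\g_1]^{G_0}$-modules.
\end{thm}
\begin{proof}
We have $V=\g_1=\Hom(\bbk^p,W)$ with $\dim W=q$. Identify $\fso_q$ and its dual with $\bigwedge^2W$. If $v$ is injective with image $R$, then its stabiliser in $\fso_q$ is $\bigwedge^2R^\perp$, with annihilator $R\wedge W$. This stabiliser has the same dimension as $\m=\fso_{q-p}$. So it equals $\g_{0,v}$ if $v$ is also regular.

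Let $V^\circ$ be the set of regular injective $v$. Then $Y^\circ$ is an open subset, with complement of codimension $\ge2$, of the smooth variety $T^\circ\times\fso_p^*$, where
\[
T^\circ=\{(v,x)\mid v\text{ is injective},\ x\in\Ima v\wedge W\}.
\]
It suffices to show that every regular function on $T^\circ$ is a polynomial in $(v,x)$.

Let $\mathbb G$ be the Grassmannian of $p$-planes in $W$, and let $\mathcal Q$ be its tautological quotient bundle. Consider the vector bundle
\[
T=\{(R,v,x)\in\mathbb G\times V\times\textstyle\bigwedge^2W\mid\Ima v\subset R,\ x\in R\wedge W\}
\]
over $\mathbb G$, and the proper map $\tau\colon T\to V\times\bigwedge^2W$. The structure sheaf of $T$ has a Koszul resolution whose terms are the pull-backs of $\bigwedge^j\xi$, where $\xi=(\mathcal Q^*)^{\oplus p}\oplus\bigwedge^2\mathcal Q^*$. We claim that
\begin{equation}\label{van}
H^i(\mathbb G,\textstyle\bigwedge^j\xi)=0\qquad\text{for } i\ge j\ge1 .
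\end{equation}

Let $S_\nu\mathcal Q^*$ be an irreducible summand of $\bigwedge^j\xi$. By Bott's theorem, it is acyclic unless, for some $a\ge0$, we have $\nu_1,\dots,\nu_a\ge p+a$ and $\nu_{a+1}\le a$. In that case its cohomology lies in degree $i=ap$.

The weight $\nu$ is the sum of the weights of $j$ distinct basis vectors of the fibre of $\xi$. Each such vector contributes at most $1$ to $\nu_1+\dots+\nu_a$, except for $\binom a2$ vectors that contribute $2$. Hence
\[
a(p+a)\le j+\tbinom a2,\qquad\text{that is,}\qquad i\le j-\tbinom{a+1}2 .
\]
This gives $i<j$ if $a\ge1$. If $a=0$, then $i=0<j$. So \eqref{van} holds.

By \eqref{van}, the map $\bbk[V\times\bigwedge^2W]\to\bbk[T]$ is onto, and $H^i(T,\cO_T)=0$ for $i>0$. The map $\tau$ identifies $T\setminus D$ with $T^\circ$, where $D$ is the irreducible divisor on which $v\colon\bbk^p\to R$ is singular. Thus $Y'=\tau(T)$ is normal and has rational singularities.

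At a generic point of $D$, the space $R_0=\Ima v$ has dimension $p-1$, and $x$ maps to a non-zero decomposable element of $\bigwedge^2(W/R_0)$. The line $R/R_0$ can be moved freely in the plane of this bivector without changing $(v,x)$. So $\tau(D)=Y'\setminus T^\circ$ has codimension $\ge2$ in $Y'$. Therefore $\bbk[T^\circ]=\bbk[Y']$. Theorem~\ref{crit} now applies, with $Y=Y'\times\fso_p^*$.

It remains to prove freeness. The basic invariants are the $p$ coefficients of the characteristic polynomial of $v^*v$. Write a map of rank $p-k$ as $v=\iota u$, with $u\colon\bbk^p\to\bbk^{p-k}$ surjective and $\iota\colon\bbk^{p-k}\to W$ injective. Then $v^*v$ is nilpotent if and only if $(\iota^*\iota)(uu^*)$ is.

The map $(\iota,u)\mapsto(\iota^*\iota,uu^*)$ to pairs of symmetric matrices is smooth. The pairs with nilpotent product form the null-cone for $(\fsp_{2(p-k)},\fgl_{p-k})$, which has codimension $p-k$. So the nilpotent $v$ have codimension $p-k$ among the maps of rank $p-k$.

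The part of $T$ over these maps has codimension $k^2$, and it fibres homogeneously over them under $GL_p\times GL(W)$. Since $k^2+p-k\ge p$, the basic invariants cut out a subset of codimension $p$ in $Y$. As $Y$ is Cohen--Macaulay, they form a regular sequence. Hence $\gr\cC$ and each $\gr_j\cC$ are free over $\bbk[\g_1]^{G_0}$, and so is $\cC$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
For a direct sum of pairs, $Q(\g_1)$ is the direct sum of the pull-backs of the corresponding modules, while $\cA$ and $\cC$ are tensor products. So we may assume that the pair is indecomposable.

If $(\star)$ fails, apply Proposition~\ref{nonred} or Proposition~\ref{exc}. If $(\star)$ holds, Cartan's classification leaves the following possibilities.
\begin{itemize}
\item The pair is $(\es\oplus\es,\es)$. Both properties hold by \cite{D,LS}.
\item The algebra $\g$ is simple, and the pair is $\mathcal N$-regular with $\Sigma$ reduced. These are the pairs of maximal rank, $(\fsl_{2n},\fsl_n\oplus\fsl_n\oplus\bbk)$, $(\fso_{2n},\fso_{n-1}\oplus\fso_{n+1})$, and EII. By \cite[Theorem~5.3]{P1}, $\cA=\cC$ and $\gr\cC$ is the symmetric algebra of $\Ima\hat\phi$. This gives both properties.
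\item The pair is $(\fso_{p+q},\fso_p\oplus\fso_q)$ with $p<q$. Both properties hold by Theorem~\ref{orth}.
\item The pair is quaternionic. The Dixmier property holds by Propositions~\ref{res} and~\ref{CII}.\qedhere
\end{itemize}
\end{proof}

\subsection{Takiff algebras}
Let $f_1,\dots,f_l$ now be the basic invariants of $\es$, and put $\pi=(f_1,\dots,f_l)\colon\es\to\mathbb A^l$. Write $J_NX$ for the scheme of $N$-jets of $X$, so that $\q=J_n\es$.

By \cite{RT}, $\q\simeq\q^*$ as $\q$-modules, and $m=(n+1)l$. The coefficients of the $f_j(v(t))$ are algebraically independent invariants, and $v\in\q$ is regular if and only if $v(0)$ is regular in $\es$. So \eqref{trdeg} holds, and $\codim(\q\setminus\q_{reg})=3$ by \cite{Ko}. For $F_1,\dots,F_m$ we take the maps
\[
v\mapsto t^k\,\nabla f_j(v(t)),\qquad 0\le k\le n,\quad 1\le j\le l .
\]

\begin{proof}[Proof of Theorem \ref{C}]
By Corollary~\ref{F2}, it is enough to prove that $\codim\cX_i\ge i+2$ for $i\ge1$.

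Let $\gamma\in\es[[t]]$ be any lift of $v\in\cX_i$. Let $t^{e_1},\dots,t^{e_l}$ be the elementary divisors of the matrix with columns $\nabla f_j(\gamma)$, where $e_j=\infty$ is allowed. The condition $v\in\cX_i$ says that $\sum_j\min(e_j,n+1)\ge i$. So all maximal minors of this matrix are divisible by $t^i$. By Kostant's criterion \cite{Ko}, $\gamma(0)$ is not regular. By the Cauchy--Binet formula, $t^{2i}$ divides $\Delta(\gamma)$, where $\Delta=\det\langle\nabla f_a,\nabla f_b\rangle$.

The restriction of the invariant $\Delta$ to a Cartan subalgebra $\te$ is a non-zero multiple of $\prod_{\alpha>0}\alpha^2$. We regard $\Delta$ as the discriminant on $\mathbb A^l=\te/W_\es$.

Fix $N\ge\max(n,2i)$, and let $\pi_N\colon J_N\es\to J_N\mathbb A^l$ be the map induced by $\pi$. We have shown that the preimage of $\cX_i$ in $J_N\es$ lies in $Z\cap\pi_N^{-1}(C)$, where
\[
Z=\{\gamma\in J_N\es\mid\gamma(0)\notin\es_{reg}\},\qquad C=\{c\in J_N\mathbb A^l\mid\operatorname{ord}_t\Delta(c)\ge2i\}.
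\]

First, $\codim C\ge i+1$. Indeed, the divisor $K_{\mathbb A^l}+\frac12\operatorname{div}\Delta$ pulls back to $K_\te$ under the finite quotient map. So the pair $(\mathbb A^l,\frac12\operatorname{div}\Delta)$ is Kawamata log terminal \cite[Proposition~5.20]{KM}, and the log canonical threshold satisfies $\operatorname{lct}(\Delta)>\frac12$. Musta\c t\u a's formula \cite{M2} gives $\codim C\ge2i\cdot\operatorname{lct}(\Delta)>i$.

Second, $\pi_N^{-1}(0)$ is the scheme of $N$-jets of the nilpotent cone. By \cite{M1} and its appendix, it is irreducible of dimension $b=(N+1)(\dim\es-l)$. It is not contained in $Z$, so $\dim(Z\cap\pi_N^{-1}(0))\le b-1$. Now $Z$ is a closed cone, and $\pi_N$ has homogeneous components. By semicontinuity, all fibres of $\pi_N|_Z$ have dimension $\le b-1$.

Altogether,
\[
\dim\bigl(Z\cap\pi_N^{-1}(C)\bigr)\le(N+1)l-(i+1)+(b-1)=\dim J_N\es-(i+2).
\]
The truncation $J_N\es\to\q$ is linear and onto. Hence $\codim\cX_i\ge i+2$.
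\end{proof}

For $n=0$, this also proves the equality $\cA=\cC$ of \cite{LS} without examining individual nilpotent orbits.

\section{What remains open}\label{s:open}

Theorem~\ref{A} is a complete classification. Theorem~\ref{B} falls short of one only for the quaternionic pairs, and we have not been able to answer the following.

\begin{qtn}
Does $\cA=\cC$ hold for the quaternionic pairs? Equivalently, is $(\star)$ necessary and sufficient for $\cA=\cC$ for every symmetric pair?
\end{qtn}

By Section~\ref{s:quat}, a counterexample would have to be an operator of order at least two. By Theorem~\ref{crit}, the answer is affirmative if the closure $Y$ of $\{(v,[v,\xi])\mid v,\xi\in\g_1\}$ is normal and contains no divisor lying over $\g_1\setminus(\g_1)_{reg}$. The first case to consider is $(\fsl_6,\fsp_6)$.

\end{document}
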